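\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
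\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\hatS}{\hat{S}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gen}[1]{\langle #1 \rangle_X}

\title[An elementary proof of the blow-up formula]
{An elementary proof of the categorical blow-up formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koseki decomposed the derived categories of Hilbert schemes of points,
and of moduli spaces of higher rank sheaves, on a blown-up surface
into derived categories of moduli spaces on the original surface.
His proof relies on the Quot formula of Jiang and Toda.
We give a short proof of the whole theorem which does not assume that formula.
The case of it that we need is proved directly, on smooth varieties,
from Koszul complexes, the Euler sequence,
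and the cohomology of line bundles on projective space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=======================================================================
\section{Introduction}
\subsection{Main Results}
Let $\hatS$ be the blow-up of a smooth projective surface $S$ at one point.
G\"ottsche's computation \cite{got90} of the Euler characteristics of Hilbert schemes gives
\[
\sum_{n \geq 0} e(\Hilb^n(\hatS))q^n
=\prod_{k=1}^\infty \frac{1}{1-q^k} \cdot \sum_{n \geq 0} e(\Hilb^n(S))q^n.
\]
Nakajima--Yoshioka \cite{ny11} interpolated between the two Hilbert schemes
by moduli spaces $M^d(1,0,-n)$ of sheaves on $\hatS$, here taken with trivial determinant.
One gets $\Hilb^n(S)$ for $d=0$ and $\Hilb^n(\hatS)$ for $d \gg 0$,
and each step accounts for one factor of the infinite product.
Koseki \cite{kos21} lifted this to semi-orthogonal decompositions (SODs):

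\begin{thm}[Rank one case of Theorem \ref{thm:main}] \label{thm:intro}
Let $n, d \geq 0$. Write $p(j)$ for the number of partitions of $j$,
and $p_d(j)$ for the number of those whose parts are at most $d$. There are SODs
\begin{align*}
D^b(M^d(1,0,-n)) &= \left\langle p_d(j) \text{ copies of } D^b(\Hilb^{n-j}(S)) : 0 \leq j \leq n \right\rangle, \\
D^b(\Hilb^n(\hatS)) &= \left\langle p(j) \text{ copies of } D^b(\Hilb^{n-j}(S)) : 0 \leq j \leq n \right\rangle.
\end{align*}
\end{thm}

His full result \cite[Theorem 5.4]{kos21} also covers sheaves of any rank
on del Pezzo, K3 and abelian surfaces.
We prove all of it in Theorem \ref{thm:main}.

In \cite{kos21} the categorical work is done by the {\it Quot formula},
whose known proofs use matrix factorizations or derived algebraic geometry.
Our proof uses neither, and it does not use window theorems, Schur functors
or the Borel--Weil--Bott theorem.
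No SOD or derived equivalence is quoted.
Apart from standard facts, the only input is the geometric description
of the moduli spaces in \cite{ny11}, stated in Theorems \ref{thm:limit} and \ref{thm:NY}.

\subsection{Sketch of the proof}
The universal sheaf, restricted to the centre of the blow-up,
is the cokernel of a map $\sigma \colon W \to V$ of vector bundles of ranks $a<b$
on a moduli space $X$ of sheaves on $S$.
The spaces of Nakajima--Yoshioka are the varieties $Y_u(\sigma)$
of $u$-dimensional subspaces $U \subset V$ containing the image of $\sigma$,
and also the varieties $Y_u(\sigma^\vee)$. There are three steps.
\begin{enumerate}
\item Locally in the smooth topology, $\sigma$ is the generic matrix (Lemma \ref{lem:transverse}).
So every moduli space and correspondence that we meet is smooth.

\item Let $\mcB_{u,k} \subset D^b(Y_u(\sigma))$ be generated over $X$ by the single bundle
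$(\wedge^\bullet U^\vee)^{\otimes k}$.
It is all of $D^b(Y_u(\sigma))$ if $u+k=b$,
and it is equivalent to $D^b(Y_u(\sigma^\vee))$ if $u+k=a$.
In between we have Pascal's rule $\mcB_{u,k}=\langle \mcB_{u-1,k}, \mcB_{u,k-1} \rangle$.
The proofs are short because we never split this bundle into irreducible pieces:
when a line is removed from $U$, it is filtered by twists of a bundle of the same form.

\item Iterating, we find that the multiplicities are coefficients of
$\prod_{i \geq 0}(1+q^iz)^{b-a}$, which are given by an identity of Euler.
\end{enumerate}

\subsection{Related works}
\begin{enumerate}
\item The plan of applying the Quot formula repeatedly to the spaces of \cite{ny11}
is Koseki's \cite{kos21}, and we keep it.
In \cite{kos22} he found another proof of the second SOD in Theorem \ref{thm:intro}.
That proof rests on the derived McKay correspondence of Bridgeland--King--Reid and Haiman,
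and it does not treat higher rank or the spaces $M^d$.

\item The Quot formula was conjectured by Jiang \cite{jia21}.
Toda \cite{tod21} proved it using Koszul duality and categorified Hall products.
Jiang \cite{jia23} proved it using derived Schur functors and Lascoux-type resolutions.
Jiang--Zong \cite{jz26} deduce it from Clifford relations between flag functors,
obtained from derived blow-ups of convolution spaces.
All three results are more general than our Theorem \ref{thm:quot}.

\item The outline of step (2), a flag correspondence followed by a flip,
comes from the local computation in \cite[Section 3]{jia23}.
The categories $\mcB_{u,k}$ are versions of the windows of \cite{ds14, tod21}.
For the generic matrix, Proposition \ref{prop:flip} goes back to \cite{blv16, ds14}.
Products of exterior powers were used as generators by
Buchweitz--Leuschke--Van den Bergh \cite{blv15},
and Lemma \ref{lem:generate} is a form of Kapranov's argument \cite{kap88}.
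Our contribution is to replace the cohomological computations in these works
by the two inductions in Lemmas \ref{lem:euler} and \ref{lem:push},
and to run the argument directly on the moduli spaces.

\item Zhao \cite{zha24} studied the degeneracy loci of universal sheaves on smooth moduli spaces,
which is closely related to step (1).
The product in step (3) is a fermionic character.
Jiang--Li--Zhao \cite{jlz25} constructed the Clifford algebra action behind it.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec:quot} contains step (2) and does not involve surfaces.
Section \ref{sec:moduli} introduces the moduli spaces.
Section \ref{sec:wc} describes them as Quot schemes and contains step (1).
Section \ref{sec:main} contains step (3).

\begin{NaC}
Varieties are quasi-projective over $\bC$, and may be empty or disconnected.
We write $D^b(Y)$ for the bounded derived category of coherent sheaves.
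In Section \ref{sec:quot} all functors are derived,
and pull-backs are often left out of the notation.
In an SOD there are no morphisms from right to left.
Components are named up to equivalence,
and a list of copies does not specify their order.

For a smooth variety $Y$ over a smooth variety $X$ and $T \in D^b(Y)$,
let $\gen{T}$ be the smallest thick subcategory of $D^b(Y)$
containing $T \otimes G$ for all $G \in D^b(X)$.
Here thick means triangulated and closed under direct summands.
\end{NaC}

%=======================================================================
\section{The Quot formula} \label{sec:quot}

\subsection{Transverse maps}
Let $\sigma \colon W \to V$ be a map of vector bundles of ranks $a$ and $b$
on a smooth variety $X$.

\begin{defin}
Let $\widetilde{X} \to X$ be the bundle of pairs of frames of $W$ and $V$.
We call $\sigma$ {\it transverse} if the morphism
$\widetilde{X} \to \Hom(\bC^a, \bC^b)$ given by the matrix of $\sigma$ is smooth.
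\end{defin}

Changes of frames at $x \in X$ account for the tangent directions
$\sigma_x\End(W_x)+\End(V_x)\sigma_x$.
So $\sigma$ is transverse if and only if, at each closed point $x$,
its derivative induces a surjection
\begin{equation} \label{eq:derivative}
T_xX \to \Hom(W_x, V_x)/\big(\sigma_x\End(W_x)+\End(V_x)\sigma_x\big).
\end{equation}
If $\sigma$ is transverse, so is $\sigma^\vee$.
An assertion about transverse maps which is local on $X$ in the smooth topology
need only be checked in the {\it tautological case},
where $W, V$ are vector spaces and $X=\Hom(W,V)$.

Let $\Quot_{X,n}(\mcG)$ be the scheme of rank $n$ locally free quotients of a sheaf $\mcG$ on $X$.
The aim of this section is to prove the following case of the Quot formula.

\begin{thm} \label{thm:quot}
Suppose that $\sigma$ is transverse and $r \coloneqq b-a \geq 0$.
Put $\mcG=\coker\sigma$ and $\mcK=\coker\sigma^\vee$. For each $n \geq 0$ there is an SOD
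\[
D^b(\Quot_{X,n}(\mcG))=\left\langle
\binom{r}{n-k} \text{ copies of } D^b(\Quot_{X,k}(\mcK)) : 0 \leq k \leq n
\right\rangle.
\]
\end{thm}

Let $U \subset V$ be the tautological rank $u$ subbundle on the Grassmann bundle $\Gr_X(u,V)$,
and let $Y_u(\sigma) \subset \Gr_X(u,V)$ be the zero scheme of $W \to V/U$. Thus
\[
\Quot_{X,n}(\mcG)=Y_{b-n}(\sigma), \qquad \Quot_{X,k}(\mcK)=Y_{a-k}(\sigma^\vee).
\]

\begin{lem} \label{lem:smooth}
Let $\sigma$ be transverse, with $a$ and $b$ arbitrary.
Then $Y_u(\sigma)$ is smooth of codimension $a(b-u)$ in $\Gr_X(u,V)$,
and the induced map $W \to U$ on $Y_u(\sigma)$ is transverse.
\end{lem}
\begin{proof}
In the tautological case, $Y_u(\sigma)$ is the total space of
$\mcH om(W,U)$ over $\Gr(u,V)$, and $W \to U$ is the tautological map on this total space.
\end{proof}

\subsection{Exterior algebras}
For a vector bundle $E$ and $k \geq 0$, define vector bundles
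\[
\Lambda_k(E) \coloneqq \Big(\bigoplus_s \wedge^s E\Big)^{\otimes k}, \qquad
N_k(E) \coloneqq \det E \otimes \Lambda_{k-1}(E),
\]
with $N_0(E) \coloneqq 0$. Then $N_k(E)$ is a direct summand of $\Lambda_k(E)$, and
\begin{equation} \label{eq:dual}
\Lambda_k(E)^\vee=\Lambda_k(E^\vee) \cong \Lambda_k(E) \otimes (\det E)^{-k}.
\end{equation}
We use three standard facts. For the first, take tensor powers of the case $k=1$.
\begin{itemize}
\item[(F)] Let $E'$ be a subbundle (resp.\ a quotient bundle) of $E$
whose cokernel (resp.\ kernel) is a line bundle $L$.
Then $\Lambda_k(E)$ has a filtration, functorial in the short exact sequence,
with graded pieces of the form $\Lambda_k(E') \otimes L^j$, $0 \leq j \leq k$.
The only piece with $j=0$ is the subbundle (resp.\ quotient bundle) $\Lambda_k(E')$.

\item[(P)] If $\pi$ is the projective bundle of lines in a vector bundle of rank $e \geq 1$,
then $\pi_*\mcO=\mcO$, and $\pi_*\mcO(-j)=0$ for $0<j<e$.

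\item[(B)] If $h$ is the blow-up of a smooth variety along a smooth centre of codimension $e$,
with exceptional divisor $D$, then $\mcO \to h_*\mcO(jD)$ is an isomorphism for $0 \leq j<e$.
\end{itemize}

\begin{lem} \label{lem:generate}
Let $\sigma$ be transverse, $0 \leq u \leq b$ and $k=b-u$. Then
\[
D^b(Y_u(\sigma))=\gen{\Lambda_k(U^\vee)}=\gen{\Lambda_k(U)}.
\]
\end{lem}
\begin{proof}
By (\ref{eq:dual}) it suffices to prove the first equality.
On a smooth variety $Y$, a thick subcategory of $D^b(Y)$ is all of $D^b(Y)$
if and only if its right orthogonal in $D_{\mathrm{qc}}(Y)$ is zero
\cite[Theorems 2.1.2 and 3.1.1]{bv03}.
So let $R$ be right orthogonal to $\gen{\Lambda_k(U^\vee)}$,
and regard it as a complex on $\Gr_X(u,V)$.
Then the direct image of $\Lambda_k(U) \otimes R$ on $X$ is zero.

Let $\Omega \subset \Gr_X(u,V)$ be an open set on which $V/U$ is trivial.
In $\Gr_X(u,V) \times_X \Omega$, the graph of the inclusion of $\Omega$ has codimension $uk$
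and is the zero scheme of $\pr_1^*U \to \pr_2^*(V/U) \cong \mcO^{\oplus k}$.
The terms $\pr_1^*\wedge^i(U^{\oplus k})$ of its Koszul resolution
are summands of $\pr_1^*\Lambda_k(U)$.
Tensor the resolution with $\pr_1^*R$ and apply $\pr_{2*}$.
Every term gives zero by flat base change, so $R|_\Omega=0$. Hence $R=0$.
\end{proof}

The next two lemmas are the main computations.

\begin{lem} \label{lem:euler}
Let $E$ be a vector bundle of rank $u \geq 1$ on a smooth variety $Y$ over $X$.
Let $\pi \colon \bP \to Y$ be the bundle of lines in $E$, and put $E'=E/\mcO(-1)$.
For all $k \geq 0$ and $0<i<u+k$ we have
\[
\pi_*\big(\Lambda_k(E')(-i)\big) \in \gen{N_k(E)}.
\]
\end{lem}
\begin{proof}
We use induction on $k$. The case $k=0$ is (P). For $k \geq 1$, we must show that
\[
R_{s,i} \coloneqq \pi_*\big(\wedge^sE' \otimes \Lambda_{k-1}(E')(-i)\big)
\]
lies in $\gen{N_k(E)}$ for all $s \in \bZ$ and $0<i<u+k$.
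The Euler sequences $0 \to (\wedge^{s-1}E')(-1) \to \wedge^sE \to \wedge^sE' \to 0$ give triangles
\[
R_{s-1,i+1} \to \wedge^sE \otimes \pi_*\big(\Lambda_{k-1}(E')(-i)\big) \to R_{s,i}.
\]
For $0<i<u+k-1$ the middle term lies in $\gen{N_k(E)}$ by induction,
since $\wedge^sE \otimes N_{k-1}(E)$ is a summand of $N_k(E)$.
So in the range $0<i<u+k$, whether $R_{s,i}$ lies in $\gen{N_k(E)}$ depends only on $s+i$.

If $s+i>u$, move to $i=1$; then $s \geq u$ and $R_{s,i}=0$.
If $s+i<u+k-1$, move to $i=u+k-1$; then $s<0$ and $R_{s,i}=0$.
The only case left is $k=1$ and $s+i=u$, where $R_{u-1,1}=\det E=N_1(E)$.
\end{proof}

\begin{lem} \label{lem:push}
Let $\sigma$ be transverse, let $0 \leq k \leq b-a$,
and let $\pi \colon Y_a(\sigma) \to X$ be the projection.
Then the map $\Lambda_k(W) \to \pi_*\Lambda_k(U)$ induced by $W \to U$ is an isomorphism.
\end{lem}
\begin{proof}
We use induction on $a$, the case $a=0$ being trivial.
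By flat base change we may work in the tautological case.
Fix a line $W_1 \subset W$. The projections
\[
h \colon X' \coloneqq Y_1(W_1 \to V) \to X, \qquad
g \colon Y' \coloneqq Y_1(W_1 \to U) \to Y_a(\sigma)
\]
are the blow-ups of the loci $\sigma|_{W_1}=0$,
which are smooth of codimensions $b$ and $a$ respectively.
If $L \subset V$ is the tautological line on $X'$,
then the zero scheme of $W_1 \to L$ is the exceptional divisor of $h$.

The map $\bar{\sigma} \colon W/W_1 \to V/L$ on $X'$ is transverse,
because the restriction of $\sigma$ to a complement of $W_1$ varies freely.
Moreover $Y'=Y_{a-1}(\bar{\sigma})$, since both parametrize flags $L \subset U \subset V$
with $\sigma(W_1) \subset L$ and $\sigma(W) \subset U$.
Let $\pi' \colon Y' \to X'$ be the projection.

As $g_*\mcO=\mcO$, we have to show that $\Lambda_k(W) \to h_*\pi'_*\Lambda_k(U)$ is an isomorphism.
Apply (F) to $W_1 \subset W$ and to $L \subset U$.
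Our map respects the filtrations, and on graded pieces it is the composite
\[
W_1^j \otimes \Lambda_k(W/W_1) \to h_*\big(L^j \otimes \Lambda_k(W/W_1)\big)
\to h_*\big(L^j \otimes \pi'_*\Lambda_k(U/L)\big)
\]
with $0 \leq j \leq k<b$.
The first arrow is an isomorphism by (B),
and the second by the induction hypothesis for $\bar{\sigma}$.
\end{proof}

\subsection{Pascal's rule and the flip}
The following formal criterion will be used twice.

\begin{lem} \label{lem:formal}
Let $\rho \colon Z \to Y$ and $\rho' \colon Z \to Y'$ be projective morphisms
of smooth varieties over $X$, and put $\Phi=\rho_*\rho'^*$.
Let $T, T'$ be vector bundles on $Y, Y'$,
and let $t \colon \rho^*T \to \rho'^*T'$ be a map which vanishes on
(the pull-back of) a direct summand $N$ of $T$. Suppose that
\begin{enumerate}
\item[(a)] the map $T'^\vee \to \rho'_*\rho^*T^\vee$ adjoint to $t^\vee$ is an isomorphism;
\item[(b)] the map $\tau \colon T \to \Phi(T')$ adjoint to $t$ has its cone in $\gen{N}$.
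\end{enumerate}
Then $\Phi$ is fully faithful on $\gen{T'}$, and there is an SOD
$\gen{T}=\big\langle \Phi\gen{T'}, \gen{N} \big\rangle$.
\end{lem}
\begin{proof}
For $G \in D^b(X)$ and $R \in D^b(Y')$, consider
\[
\Hom(T' \otimes G, R) \xrightarrow{\ \Phi\ } \Hom(\Phi(T') \otimes G, \Phi R)
\xrightarrow{\ \circ\tau\ } \Hom(T \otimes G, \Phi R).
\]
Adjunction and the projection formula identify the composite with
\[
\Hom(G, T'^\vee \otimes R) \to \Hom(G, \rho'_*\rho^*T^\vee \otimes R),
\]
which is bijective by (a).
Since $\tau$ vanishes on the summand $N$, this forces $\Hom(N \otimes G, \Phi R)=0$,
which is the semi-orthogonality.
By (b) the second arrow is then bijective, and hence so is the first.
Thus $\Phi$ is fully faithful on $\gen{T'}$.

By (b) again, $\gen{T}$ is the smallest thick subcategory containing $\Phi\gen{T'}$ and $\gen{N}$.
Idempotents split in both of these categories, and the triangles of an SOD are functorial.
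So the triangulated subcategory that they generate is already thick.
\end{proof}

From now on, let $\sigma$ be as in Theorem \ref{thm:quot}.
For $u,k \geq 0$ with $u+k \leq b$, put
\[
\mcB_{u,k} \coloneqq \gen{\Lambda_k(U^\vee)} \subset D^b(Y_u(\sigma)),
\]
and put $\mcB_{u,k} \coloneqq 0$ if $u<0$ or $k<0$.

\begin{prop} \label{prop:pascal}
If $a<u+k \leq b$, there is an SOD
$\mcB_{u,k}=\langle \mcB_{u-1,k}, \mcB_{u,k-1} \rangle$.
\end{prop}
\begin{proof}
If $u<0$ or $k<0$, all three categories vanish.
If $u=0$, then $k \geq 1$ and $\mcB_{0,k}=\gen{\mcO}=\mcB_{0,k-1}$.
So let $u \geq 1$ and $k \geq 0$.

Take $Y=Y_u(\sigma)$ and $Y'=Y_{u-1}(\sigma)$, with tautological bundles $U$ and $U'$,
and let $Z \subset Y \times_X Y'$ be the scheme of flags $U' \subset U$.
We apply Lemma \ref{lem:formal} to the restriction map
$t \colon \Lambda_k(U^\vee) \to \Lambda_k(U'^\vee)$.
It vanishes on $N=N_k(U^\vee)$ because $\wedge^uU'^\vee=0$.
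Since $\gen{N}=\mcB_{u,k-1} \otimes \det U^\vee$, it remains to check (a) and (b).

(a) The morphism $\rho'$ is the bundle of lines in $V/U'$, which has rank $b-u+1>k$,
and $U/U'=\mcO(-1)$.
By (F) and (P), $\Lambda_k(U') \to \rho'_*\Lambda_k(U)$ is an isomorphism.

(b) Let $\pi \colon \bP=\Gr_Y(u-1,U) \to Y$.
This is the bundle of lines in $U^\vee$, and on it $U'^\vee=U^\vee/\mcO(-1)$.
We have $Z=Y_{u-1}(W \to U) \subset \bP$,
and by Lemma \ref{lem:smooth} this zero scheme of $W \to \mcO(1)$ has codimension $a$.
The map $\tau$ is obtained by applying $\pi_*$ to the composite of the surjections
\[
\Lambda_k(U^\vee) \to \Lambda_k(U'^\vee) \to \Lambda_k(U'^\vee)|_Z
\]
on $\bP$. By (F), the first kernel is filtered by bundles $\Lambda_k(U'^\vee)(-i)$ with $1 \leq i \leq k$.
The second kernel has a Koszul resolution by the bundles
$\wedge^iW \otimes \Lambda_k(U'^\vee)(-i)$ with $1 \leq i \leq a$.
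Both $k$ and $a$ are less than $u+k$,
so the cone of $\tau$ lies in $\gen{N}$ by Lemma \ref{lem:euler}.
\end{proof}

\begin{prop} \label{prop:flip}
For each $k \geq 0$ there is an equivalence $\mcB_{a-k,k} \simeq D^b(\Quot_{X,k}(\mcK))$.
\end{prop}
\begin{proof}
Both sides vanish if $k>a$, so let $u=a-k \geq 0$.
Take $Y=Y_u(\sigma)$, $Y'=Y_u(\sigma^\vee)$ and $Z=Y \times_X Y'$.
Denote the tautological subbundle on $Y'$ by $U'^\vee \subset W^\vee$.
Then $Z$ parametrizes factorizations
\[
W \twoheadrightarrow U' \to U \hookrightarrow V
\]
of $\sigma$ with $U'$ and $U$ of rank $u$.
In other words, $Z=Y_u(U' \to V)$ over $Y'$, and $Z=Y_u(U^\vee \to W^\vee)$ over $Y$.
These two maps are transverse by Lemma \ref{lem:smooth}.
Since $k=a-u \leq b-u$, Lemma \ref{lem:push} applies to both and shows that
\[
\Lambda_k(U') \to \rho'_*\Lambda_k(U), \qquad
\Lambda_k(U^\vee) \to \rho_*\Lambda_k(U'^\vee)
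\]
are isomorphisms. These are conditions (a) and (b) of Lemma \ref{lem:formal}
for $t \colon \Lambda_k(U^\vee) \to \Lambda_k(U'^\vee)$ and $N=0$.
Hence $\mcB_{u,k}$ is equivalent to $\gen{\Lambda_k(U'^\vee)}$,
which is $D^b(Y')$ by Lemma \ref{lem:generate} for $\sigma^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
By Lemma \ref{lem:generate}, $D^b(\Quot_{X,n}(\mcG))=\mcB_{b-n,n}$, both sides being zero if $n>b$.
After $r$ rounds of Proposition \ref{prop:pascal},
this category is decomposed into $\binom{r}{n-k}$ copies of $\mcB_{a-k,k}$ for $0 \leq k \leq n$.
Now apply Proposition \ref{prop:flip}.
\end{proof}

%=======================================================================
\section{Moduli spaces on the blow-up} \label{sec:moduli}
Fix a smooth projective surface $S$ with an ample divisor $H$ and a point $o$.
Let $f \colon \hatS \to S$ be the blow-up at $o$, with exceptional curve $C$.
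We consider classes $w=(r,w_1,w_2) \in H^{2*}(S,\bQ)$, and write $\pt=(0,0,1)$.

\begin{assump} \label{ass}
We have $r>0$ and $\gcd(r, H.w_1)=1$.
In addition, $r=1$, or $K_S.H<0$, or $\omega_S \cong \mcO_S$.
\end{assump}

This is in force for the rest of the paper. It does not involve $w_2$.
It includes all the cases of \cite{kos21}, namely $(r,w_1)=(1,0)$ on any surface,
and any rank on a del Pezzo, K3 or abelian surface.

\begin{defin}[\cite{ny11}]
A coherent sheaf $E$ on $\hatS$ is {\it $0$-stable} if $f_*E$ is $\mu_H$-stable and
$\Hom(E,\mcO_C(-1))=\Hom(\mcO_C,E)=0$.
It is {\it $d$-stable} if $E(-dC)$ is $0$-stable.
\end{defin}

Let $M^d(v)$ be the moduli space of $d$-stable sheaves of Chern character $v$,
constructed in \cite{ny11}. By definition,
\begin{equation} \label{eq:twist}
M^d(v) \cong M^0(v.e^{-dC}).
\end{equation}
Let $M_S(w)$ and $M_{\hatS}(v)$ be the Gieseker moduli spaces
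for the polarizations $H$ and $f^*H-\epsilon C$, where $0<\epsilon \ll 1$.
By coprimality, the sheaves in $M_S(w)$ are $\mu_H$-stable
and there is a universal sheaf \cite[Corollary 4.6.7]{hl}.

\begin{thm}[{\cite[Proposition 3.37]{ny11}}] \label{thm:limit}
For fixed $w$ and $d \gg 0$, the assignment $E \mapsto E$ gives an isomorphism
$M^d(f^*w) \cong M_{\hatS}(f^*w)$.
\end{thm}

All these spaces have a determinant morphism to $\Pic(S)$,
where on $\hatS$ we use $\Pic(\hatS)=\Pic(S) \times \bZ$.
Everything below holds both for the whole moduli spaces
and for their fibres over a fixed point of $\Pic(S)$.
The isomorphisms quoted from \cite{ny11} do not change a sheaf away from $C$,
so they restrict to these fibres.
For $w=(1,0,-n)$, the fibres of $M_S(w)$ and $M_{\hatS}(f^*w)$ over $\mcO_S$
are $\Hilb^n(S)$ and $\Hilb^n(\hatS)$.

%=======================================================================
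\section{Wall-crossing via Quot schemes} \label{sec:wc}
Write a universal sheaf $\mcF$ on $M_S(w) \times S$ as a quotient of a vector bundle:
\[
0 \to \mcW \to \mcV \to \mcF \to 0.
\]
By flatness, this sequence stays exact on each $\{x\} \times S$.
A torsion free sheaf on $S$ has homological dimension at most one,
so $\mcW$ is a vector bundle too.
Let $\sigma_w \colon W \to V$ be the restriction of $\mcW \to \mcV$ to $M_S(w) \times \{o\}$.
The ranks $a, b$ of $W, V$ satisfy $b-a=r$. Put
\[
\mcG_w \coloneqq \coker\sigma_w, \qquad \mcK_w \coloneqq \coker\sigma_w^\vee, \qquad
Q(w,n) \coloneqq M^0(f^*w-n\ch(\mcO_C)).
\]
The next result is \cite[Theorem 4.1]{ny11} together with the dual description that follows it there.
It is recalled in the present form in \cite[Section 2]{jlz25}.

\begin{thm}[\cite{ny11}] \label{thm:NY}
For $n \geq 0$, the morphisms $E \mapsto f_*(E(C))$ and $E \mapsto f_*E$ lift to isomorphisms
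\[
Q(w,n) \cong \Quot_{M_S(w),n}(\mcG_w), \qquad
Q(w+n\,\pt,n) \cong \Quot_{M_S(w),n}(\mcK_w),
\]
respectively. In particular $Q(w,0) \cong M_S(w)$.
\end{thm}

\begin{lem} \label{lem:transverse}
The space $M_S(w)$ is smooth, and $\sigma_w$ is transverse.
\end{lem}
\begin{proof}
Let $x=[F]$ be a closed point.
The sheaf $\mcE nd(F)$ has finite colength in $\mcE nd(F^{\vee\vee})$,
and $F^{\vee\vee}$ is a $\mu_H$-stable vector bundle. By Serre duality,
\[
h^2(\mcE nd(F))=\dim\Hom(F^{\vee\vee}, F^{\vee\vee} \otimes \omega_S)=h^0(\omega_S).
\]
The last equality is clear if $r=1$.
By stability, both of its sides are $0$ if $K_S.H<0$, and both are $1$ if $\omega_S \cong \mcO_S$.

Since $\mcE xt^1(F,F)$ has finite support and $\mcE xt^2(F,F)=0$,
the local-to-global spectral sequence gives an exact sequence
\[
\Ext^1(F,F) \xrightarrow{\lambda} H^0(\mcE xt^1(F,F)) \to H^2(\mcE nd(F))
\xrightarrow{\nu} \Ext^2(F,F) \to 0.
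\]
The trace $\Ext^2(F,F) \to H^2(\mcO_S)$ is surjective because $r>0$.
Comparing dimensions, we see that $\nu$ and the trace are both bijective.
The bijectivity of the trace implies that $M_S(w)$ is smooth at $x$,
with or without fixed determinant \cite[Theorem 4.5.4]{hl}.
The bijectivity of $\nu$ implies that $\lambda$ is surjective.
The tangent space $T_xM_S(w)$ is $\Ext^1(F,F)$, or its traceless part if the determinant is fixed.
As $\lambda$ kills the complementary summand $H^1(\mcO_S)$,
it is surjective on $T_xM_S(w)$ in either case.

Trivialize $\mcW$ and $\mcV$ near $(x,o)$, and put $R=\mcO_{S,o}$.
We get a free resolution $s \colon R^a \to R^b$ of the stalk of $F$ at $o$, and so
\[
\mcE xt^1(F,F)_o=\Hom(R^a,R^b)/\big(s\End(R^a)+\End(R^b)s\big).
\]
Up to sign, the component of $\lambda(\xi)$ at $o$ is the class of
the derivative of the matrix of $\mcW \to \mcV$ along the tangent vector $\xi$.
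Reducing modulo the maximal ideal of $R$,
we conclude that (\ref{eq:derivative}) is surjective.
\end{proof}

%=======================================================================
\section{Categorical blow-up formula} \label{sec:main}

\subsection{The recursion}
Define power series $P_n(q)=\sum_{j \geq 0}P_{n,j}q^j$ by
\[
P(z) \coloneqq \prod_{i \geq 0}(1+q^iz)^r=\sum_{n \geq 0}P_n(q)z^n.
\]
We have $P_0(q)=1$, and the identity $P(z)=(1+z)^rP(qz)$ reads
\begin{equation} \label{eq:rec}
P_n(q)=\sum_{k=0}^n\binom{r}{n-k}q^kP_k(q).
\end{equation}

\begin{prop} \label{prop:Q}
For each $n \geq 0$ there is an SOD
\[
D^b(Q(w,n))=\left\langle P_{n,j} \text{ copies of } D^b(M_S(w+j\,\pt)) : j \geq 0 \right\rangle,
\]
with finitely many nonzero components.
\end{prop}
\begin{proof}
Fix $r$ and $w_1$. For $w_2 \gg 0$, the Bogomolov inequality shows that $M_S(w)$ is empty,
and hence so is $Q(w,n)$.
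We may therefore use descending induction on $w_2$, in integer steps.
By Lemma \ref{lem:transverse}, Theorem \ref{thm:quot} applies to $\sigma_w$.
In view of Theorem \ref{thm:NY}, it gives
\[
D^b(Q(w,n))=\left\langle \binom{r}{n-k} \text{ copies of } D^b(Q(w+k\,\pt,k)) : 0 \leq k \leq n \right\rangle.
\]
The proposition holds for each $Q(w+k\,\pt,k)$:
for $k=0$ because $Q(w,0) \cong M_S(w)$, and for $k>0$ by induction.
After substituting, the multiplicity of $D^b(M_S(w+j\,\pt))$
is the coefficient of $q^j$ on the right side of (\ref{eq:rec}).
\end{proof}

\subsection{Main theorem}
Put $(q)_m=\prod_{k=1}^m(1-q^k)$ for $0 \leq m \leq \infty$.
For $d \in \bZ_{\geq 0} \cup \{\infty\}$, define integers $A_{r,d}(j)$ by
\begin{equation} \label{eq:A}
\sum_{j \geq 0}A_{r,d}(j)q^j=
\sum_{\substack{\vec{m} \in \bZ^r,\ m_\alpha \geq -d \\ m_1+\cdots+m_r=0}}
\frac{q^{(m_1^2+\cdots+m_r^2)/2}}{(q)_{d+m_1} \cdots (q)_{d+m_r}}.
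\end{equation}
These are the numbers in \cite[Theorem 5.4]{kos21},
since the form $\frac{1}{2r}\sum_{\alpha,\beta}(m_\alpha-m_\beta)^2$ used there
equals $\sum_\alpha m_\alpha^2$ when $\sum_\alpha m_\alpha=0$.

\begin{thm} \label{thm:main}
Let $w=(r,w_1,w_2)$ satisfy Assumption \ref{ass}.
\begin{enumerate}
\item For each integer $d \geq 0$ there is an SOD
\[
D^b(M^d(f^*w))=\left\langle A_{r,d}(j) \text{ copies of } D^b(M_S(w+j\,\pt)) : j \geq 0 \right\rangle.
\]
\item There is an SOD
\[
D^b(M_{\hatS}(f^*w))=\left\langle A_{r,\infty}(j) \text{ copies of } D^b(M_S(w+j\,\pt)) : j \geq 0 \right\rangle.
\]
\item Theorem \ref{thm:intro} holds for every smooth projective surface $S$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) From $C^2=-1$ and $\ch(\mcO_C)=C+\frac{1}{2}\pt$ we get
\[
f^*w.e^{-dC}=f^*\Big(w-r\tbinom{d}{2}\pt\Big)-rd\ch(\mcO_C).
\]
So $M^d(f^*w) \cong Q\big(w-r\binom{d}{2}\pt, rd\big)$ by (\ref{eq:twist}).
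By Proposition \ref{prop:Q}, it is enough to show that
$q^{-r\binom{d}{2}}P_{rd}(q)$ is the series (\ref{eq:A}).
Raise Euler's identity
\[
\prod_{i \geq 0}(1+q^iz)=\sum_{l \geq 0}\frac{q^{\binom{l}{2}}}{(q)_l}z^l
\]
to the $r$-th power and take the coefficient of $z^{rd}$.
The result is a sum over tuples $l_\alpha=d+m_\alpha \geq 0$ with $\sum_\alpha m_\alpha=0$.
For these,
$\sum_\alpha\binom{l_\alpha}{2}=r\binom{d}{2}+\frac{1}{2}\sum_\alpha m_\alpha^2$,
which proves the claim.

(2) For fixed $j$, only the finitely many $\vec{m}$ with $\sum_\alpha m_\alpha^2 \leq 2j$
contribute to $A_{r,d}(j)$. Hence $A_{r,d}(j)=A_{r,\infty}(j)$ for $d \gg 0$.
Only finitely many of the spaces $M_S(w+j\,\pt)$ with $j \geq 0$ are nonempty,
so (2) follows from (1) and Theorem \ref{thm:limit}.

(3) Apply (1) and (2) to $w=(1,0,-n)$ with trivial determinant.
For $r=1$ the series (\ref{eq:A}) is $1/(q)_d$,
so $A_{1,d}(j)=p_d(j)$ and $A_{1,\infty}(j)=p(j)$.
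\end{proof}

%=======================================================================
\end{document}
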